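\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Permutations with $r$ copies of a pattern]
{Permutations with a prescribed number\\ of copies of $1342$, $2413$ or $1324$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $q$ be one of the patterns $1342$ and $2413$, and let $r\ge 0$.
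We prove that the permutations with exactly $r$ copies of $q$ have an
algebraic generating function, and that the number of those of length $n$
is asymptotic to a positive constant times $8^n n^{r-5/2}$.
For these two patterns, the first statement implies the conjecture of Noonan
and Zeilberger, and the second is a conjecture of Conway and Guttmann.
We also show that the permutations with exactly $r$ copies of $1324$
outnumber the $1324$-avoiding ones by a factor of order exactly $n^r$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A {\em copy} of a pattern $q$ in a permutation $\pi$ is a subsequence of $\pi$
whose entries are in the same relative order as those of $q$.
Let $\psi^q_r(n)$ be the number of permutations of length $n$ with exactly $r$
copies of $q$, and put
\[
\Psi^q_r(x):=\sum_{n\ge 0}\psi^q_r(n)\,x^n .
\]
The study of these numbers for general $q$ and $r$ goes back to Noonan and
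Zeilberger~\cite{NZ}.

\begin{problem}\label{prob:main}
For fixed $q$ and $r$, what kind of function is $\Psi^q_r$, and how fast do its
coefficients grow?
\end{problem}

A sequence is {\em P-recursive} if it satisfies a linear recurrence with
polynomial coefficients. Noonan and Zeilberger conjectured that $\psi^q_r(n)$ is
always P-recursive. The corresponding statement for finite sets of patterns is
false~\cite{GP}, so one is led to ask for which patterns it holds.

The model case is $q=132$. B\'ona~\cite{Bona132} showed that $\Psi_r^{132}$ is
algebraic for every $r$, and Mansour and Vainshtein~\cite{MV} showed how to
compute it. Formulas for $q=123$ and $r\le 2$ appear in~\cite{Noonan, Fulmek}.
For longer patterns there are enumeration algorithms~\cite{NaZ, JN} and results
on non-rationality~\cite{BB}.

\medskip

Up to symmetry there are seven patterns of length four. Conway and
Guttmann~\cite{CG} computed and analyzed series for all of them, and conjectured
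the asymptotic form of $\psi_r^q(n)$ in each case. Three of the seven, namely
$1342$, $2413$ and $1324$, are not Wilf-equivalent to $1234$. For these the
prediction is that each additional copy multiplies the order of growth by $n$.
For $1342$ and $2413$ the case $r=0$ was solved by B\'ona~\cite{Bona1342} and
Stankova~\cite{Stankova}. As far as we know, neither the conjecture of Noonan
and Zeilberger nor that of Conway and Guttmann has been proved for these two
patterns and any $r\ge 1$.

\medskip

Here we prove both conjectures for $1342$ and $2413$, for all $r$.
We begin with the asymptotic statement.

\begin{theorem}\label{thm:asymptotics}
Let $q\in\{1342,2413\}$. For every $r\ge 0$ there is a constant $C^q_r>0$ such
that
\[
\psi^q_r(n)\sim C^q_r\, 8^n\, n^{r-5/2}\qquad(n\to\infty).
\]
\end{theorem}

Two injections determine the exponent. The existence of the constant comes from
the following structural result.

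\begin{theorem}\label{thm:algebraic}
Let $q\in\{1342,2413\}$. For every $r\ge 0$ the series $\Psi^q_r(x)$ is
algebraic over $\bbq(x)$.
\end{theorem}

The growth of $\psi_0^{1324}(n)$ is not known, but it can be compared with that
of $\psi_r^{1324}(n)$.

\begin{theorem}\label{thm:1324}
For every $r\ge 0$,
\[
\psi^{1324}_r(n)=\Theta\big(n^r\,\psi^{1324}_0(n)\big)\qquad(n\to\infty).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:1324} gives the predicted exponent, but it is weaker than
Theorem~\ref{thm:asymptotics}: we do not prove that the ratio of the two sides
converges.
\end{remark}

To prove Theorem~\ref{thm:algebraic} we cut a permutation at its largest entry.
The part on the right falls into blocks, one for each gap between the values on
the left, and these blocks must appear almost in order. The few entries
responsible for the disorder are set apart, as is the kernel of a permutation
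in~\cite{MV}. They divide the values into boundedly many zones, and the zones
give rise to several catalytic variables. These variables are always used up in
the same order, which makes a theorem of Popescu~\cite{Popescu} applicable.

\bigskip

Section~\ref{sec:prelim} fixes the terminology and lists the results that we
quote. Section~\ref{sec:blocks} introduces the decomposition into blocks, and
Section~\ref{sec:algebraic} derives Theorem~\ref{thm:algebraic} from it.
Theorems~\ref{thm:asymptotics} and~\ref{thm:1324} are proved in
Section~\ref{sec:asymptotics}. Some questions are collected in
Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Copies, intervals and gaps}\label{sec:copies}

Permutations are written in one-line notation, and $[n]:=\{1,\dots,n\}$.
The words {\em above} and {\em below} refer to values, and {\em precedes} refers
to positions. The superscript $q$ is omitted when it is clear from the context.

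An {\em interval} of a permutation is a set of entries which are consecutive
both in position and in value. To {\em inflate} an entry by a permutation $\rho$
is to replace it by an interval with pattern $\rho$.

\begin{obs}\label{obs:interval}
The intersection of an interval of $\pi$ with a copy of $q$ is either empty or
an interval of that copy.
\end{obs}

Reversal shows that $\psi_r^{1342}(n)=\psi_r^{2431}(n)$, and the pattern $2431$
can be treated together with $2413$. Say that $d$ has {\em priority} over $c$ if
\[
d \text{ is above } c \quad (\text{for } q=2413),
\qquad
d \text{ is below } c \quad (\text{for } q=2431).
\]

\begin{obs}\label{obs:copy}
Let $q\in\{2413,2431\}$. Four entries $a,b,c,d$, listed from left to right, form
a copy of $q$ if and only if $b$ is the largest, $a$ is between $c$ and $d$ in
value, and $d$ has priority over $c$.
\end{obs}

The first $t$ entries of a permutation divide the range of values into $t+1$
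{\em gaps}. A gap which contains a later entry is a {\em slot}. Reading the next
entry is a {\em step}: it takes place in a slot and splits it into a lower and
an upper gap, each of which may or may not be a slot. A nonempty permutation is
the same thing as a sequence of steps leading from one slot to none. This is the
insertion encoding~\cite{ALR}, with the roles of positions and values exchanged.

\subsection{Pattern-avoiding permutations}

Stankova~\cite{Stankova} proved that $\psi_0^{1342}(n)=\psi_0^{2413}(n)$; see
also~\cite{Bloom}. The common generating function was found by
B\'ona~\cite{Bona1342}.

\begin{fact}\label{fact:avoiders}
For $q\in\{1342,2413\}$,
\[
\Psi_0(x)=\frac{(1-8x)^{3/2}+1+20x-8x^2}{2(1+x)^3},
\qquad
\psi_0(n)\sim \frac{64}{243\sqrt{\pi}}\;8^n\,n^{-5/2}.
\]
\end{fact}

For $1324$ we need only the following bound. It is a consequence of the ratio
limit theorem of~\cite{AM}, and a short proof is given
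in~\cite[Lemma 6.1]{BonaSkew}.

\begin{fact}\label{fact:ratio}
There is a constant $D$ such that
$\psi_0^{1324}(n+1)\le D\,\psi_0^{1324}(n)$ for all $n$.
\end{fact}

\subsection{Algebraic power series}

The coefficients of an algebraic series are
P-recursive~\cite[Section 6.4]{EC2}. Their growth is described by singularity
analysis.

\begin{fact}[{\cite[Theorem VII.8]{FS}}]\label{fact:singularity}
Let $\sum a_nx^n$ be algebraic, with radius of convergence $\rho\in(0,\infty)$,
and assume that $\rho$ is its only singularity of modulus $\rho$. Then
$a_n\sim C\rho^{-n}n^{\gamma}$ for some $C\ne 0$ and $\gamma\in\bbq$.
\end{fact}

We shall also use the nested form of Artin approximation.

\begin{theorem}[{\cite[Theorem 1.4]{Popescu}}]\label{thm:popescu}
Suppose that a finite system of polynomial equations in unknowns
$y_1,\dots,y_M$, with coefficients in $\bbq[z_1,\dots,z_N]$, has a solution with
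$y_i\in\bbq[[z_1,\dots,z_{n_i}]]$ for each $i$. Then it has a solution in which
each $y_i$ is an algebraic series in $\bbq[[z_1,\dots,z_{n_i}]]$.
\end{theorem}

Let $\uu=(u_1,\dots,u_N)$. Every $Y\in\bbq[[x,\uu]]$ can be written in exactly
one way as
\begin{equation}\label{eq:delta}
Y=\Delta_0Y+u_1\,\Delta_1Y+\dots+u_N\,\Delta_NY,
\qquad \Delta_\nu Y\in\bbq[[x,u_1,\dots,u_\nu]].
\end{equation}
Thus $\Delta_0Y=Y(x,\mathbf 0)$, and for $\nu\ge1$ the series $u_\nu\Delta_\nu Y$
consists of the monomials of $Y$ whose variable of largest index is $u_\nu$.

\begin{corollary}\label{cor:nested}
Consider finitely many polynomial equations, with coefficients in $\bbq[x,\uu]$,
relating series $Y_1,\dots,Y_M$ and the series $\Delta_\nu Y_i$. If they have
exactly one solution $(Y_1,\dots,Y_M)\in\bbq[[x,\uu]]^M$, then all the $Y_i$ are
algebraic.
\end{corollary}

\begin{proof}
Take the series $\Delta_\nu Y_i$ as unknowns and substitute~\eqref{eq:delta}.
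Theorem~\ref{thm:popescu} provides an algebraic solution in which
$\Delta_\nu Y_i$ involves only $x,u_1,\dots,u_\nu$. By uniqueness it is the
given solution.
\end{proof}

This way of using Popescu's theorem is known in the theory of equations with
catalytic variables; see~\cite{NY}. For $N=1$ there are constructive
proofs~\cite{BMJ, NY}.

\section{The block decomposition of a prefix}\label{sec:blocks}

In this section and the next, $q\in\{2413,2431\}$.

\subsection{Definitions}

Fix $m\ge 0$. The elements of $[2m+1]$ are called {\em labels}, and the even
labels are {\em red}.

\begin{definition}
A {\em prefix} is a permutation $p$, possibly empty, with a label on each entry
and a set of labels on each gap, such that
\begin{enumerate}
\item a label on a lower entry or gap never exceeds a label on a higher one;
\item no red label is used twice.
\end{enumerate}
A gap with a nonempty set is a {\em slot}, and this set is its {\em type}.
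The type of $p$ is the set of all labels that it uses, and $|p|$ is the number
of its entries. The {\em word} $w(p)$ lists the labels of the entries from left
to right.

The entries and the slots of $p$ are its {\em elements}. Every entry is
considered to precede every slot. An element is {\em red} if all its labels are
red. The prefix is {\em closed} if all its slots are red, and {\em open}
otherwise.
\end{definition}

A prefix should be thought of as the beginning of a labelled permutation, where
each slot records the labels still to come. For every set $A$ of labels there is
one empty prefix of type $A$.

Let $p$ be a nonempty prefix, and let $b$ be its largest entry. Let $\ell$ be
the label of $b$, and $A^+$ the set on the gap above $b$. Write
\[
p=p'\,b\,\sigma .
\]
Make $p'$ into a prefix by giving each of its gaps the labels of all the
elements of $p$ which lie in that gap and below $b$. Let $S_1,\dots,S_k$ be the
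slots of $p'$, numbered so that $S_i$ has priority over $S_j$ for $i<j$.
The entries and gaps of $p$ lying in $S_i$ and below $b$ form a prefix $\tau_i$,
which has the same type as $S_i$. We call $\tau_1,\dots,\tau_k$ the
{\em blocks} of $p$.

\begin{obs}\label{obs:decomposition}
Nonempty prefixes correspond bijectively to the following data:
\begin{enumerate}
\item a prefix $p'$, of type $A^-$ say, a label $\ell$ and a set $A^+$, such
that $\ell$ is at least every label in $A^-$, at most every label in $A^+$, and
in neither set if it is red;
\item for each slot $S_i$ of $p'$, a prefix $\tau_i$ of the same type;
\item a shuffle $\sigma$ of the entries of $\tau_1,\dots,\tau_k$.
\end{enumerate}
\end{obs}

\begin{definition}\label{def:orderly}
Define {\em orderly} prefixes recursively. Empty prefixes are orderly.
A nonempty prefix is orderly if $p'$ and all the blocks are orderly, and the
following condition holds.
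\begin{enumerate}
\item[(O)] If $i<j$ and an entry of $\tau_j$ precedes an element of $\tau_i$,
then both are red.
\end{enumerate}
\end{definition}

\begin{example}
Let $q=2413$ and $m=2$. Label $24153$ so that its word is $35254$; the red
entries are $1$ and $3$. Here $p'=241$, with one slot, of type $\{4\}$, and the
only block is the entry $3$. In turn $241$ has two blocks. The first is the
empty prefix of type $\{4\}$, and the second is the entry $1$. This entry
precedes the slot of the first block, which is allowed since both are red.
The prefix is orderly.
\end{example}

\subsection{Copies in orderly prefixes}

A {\em potential copy} in a prefix consists of entries $a,b,c$, from left to
right, and an element $d$ preceded by $c$, whose vertical order is that of $q$.

\begin{lemma}\label{lem:orderly}
If $c$ and $d$ are red in every potential copy $(a,b,c,d)$ of $p$, then $p$ is
orderly.
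\end{lemma}

\begin{proof}
Use induction on $|p|$, and write $p=p'b\sigma$. Potential copies of a block are
potential copies of $p$, so the blocks are orderly. The same applies to
potential copies of $p'$ that end in an entry. If a potential copy of $p'$ ends
in a slot $S_i$, then $S_i$ can be replaced by any element of $\tau_i$. Hence
the third entry and all the elements of $\tau_i$ are red, and so is $S_i$. Thus
$p'$ is orderly.

Finally, let $i<j$ and let an entry $c$ of $\tau_j$ precede an element $d$ of
$\tau_i$. Some entry $a$ of $p'$ separates $S_i$ from $S_j$. By
Observation~\ref{obs:copy}, $(a,b,c,d)$ is a potential copy, so $c$ and $d$ are
red.
\end{proof}

\begin{lemma}\label{lem:converse}
In every potential copy $(a,b',c,d)$ of an orderly prefix, either $a$ and $b'$
are red, or $c$ and $d$ are red.
\end{lemma}

\begin{proof}
Again write $p=p'b\sigma$ and use induction. Both $c$ and $d$ are below $b'$,
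and therefore below $b$. If $c$ is in $p'$, apply the induction hypothesis to
$p'$, after replacing $d$ by the slot containing it if $d$ is not an entry of
$p'$.

Otherwise $c$ is in some $\tau_j$ and $d$ is in some $\tau_i$, where $i\le j$.
If $i<j$ then $c$ and $d$ are red, by (O). Assume that $i=j$. Since $a$ is
between $c$ and $d$ in value, it is in $\tau_j$, and so $b'$ is in $\sigma$.
If $b'$ is in $\tau_j$, apply the induction hypothesis to $\tau_j$.

In the remaining case $b'$ is in a block above $\tau_j$. For $q=2413$ this block
has priority over $\tau_j$, and $a$ precedes $b'$; by (O), both are red.
For $q=2431$ it is $\tau_j$ that has priority, and $b'$ precedes $c$ and $d$;
by (O), all three are red.
\end{proof}

\begin{corollary}\label{cor:word}
Let $p$ be an orderly prefix without slots. Four entries form a copy of $q$ if
and only if their labels are distinct and form a copy of $q$ in $w(p)$.
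\end{corollary}

\begin{proof}
Labels increase weakly with values, so it suffices to show that the labels in a
copy $(a,b,c,d)$ are distinct. Its entries, in increasing order, are $c,a,d,b$
or $d,a,c,b$. By Lemma~\ref{lem:converse}, of any two neighbors in this list at
least one is red, and a red label is used only once.
\end{proof}

Fix $r\ge 0$. The {\em profile} of a word in the labels records, for each word
$v$ of length at most $4$, the minimum of $r+1$ and the number of occurrences of
$v$ as a subsequence. There are finitely many profiles.

\begin{proposition}\label{prop:reduction}
For each $0\le m\le 2r$ there is a set $\Pi_m$ of profiles such that
$\psi_r(n)$ is the sum, over $m$, of the number of orderly prefixes with labels
in $[2m+1]$, with $n$ entries and no slots, whose word has its profile in
$\Pi_m$.
\end{proposition}

\begin{proof}
Let $\Pi_m$ express the following two conditions: the word has exactly $r$
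copies of $q$, and the letters which are third or fourth in these copies are
exactly $2,4,\dots,2m$.

Let $\pi$ have exactly $r$ copies of $q$, and let $m\le 2r$ be the number of
entries which are third or fourth in some copy. Label these entries by
$2,4,\dots,2m$, from bottom to top. The other entries then have forced odd
labels. The result is orderly by Lemma~\ref{lem:orderly}, and its profile is in
$\Pi_m$ by Corollary~\ref{cor:word}. The same corollary shows that every prefix
counted in the statement is obtained in this way from its underlying
permutation.
\end{proof}

\section{Algebraicity}\label{sec:algebraic}

Fix $r$ and $m$. We shall build an orderly prefix by adding its blocks one at a
time, and translate the construction into a system of equations.

Let $B_1,\dots,B_N$ be the nonempty sets of labels, listed by lexicographic
order of the pairs $(\min B,\max B)$. The order is increasing for $q=2413$ and
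decreasing for $q=2431$, and ties are broken arbitrarily. A slot $S$ of type
$B_\nu$ gets the variable $u_S:=u_\nu$.

If a slot of type $B$ is below a slot of type $B'$ then $\max B\le\min B'$.
Hence $(\min B,\max B)$ is lexicographically smaller than $(\min B',\max B')$,
unless $B=B'$. This gives the property on which the whole argument depends.

\begin{obs}\label{obs:first}
In any nonempty set of slots of a prefix, the slot which has priority over all
the others has the variable of largest index.
\end{obs}

\begin{definition}\label{def:signature}
The {\em signature} of an orderly prefix $p$ records its type, the profile of
$w(p)$, whether $p$ is open or closed, and, if it is closed, the set of types of
its slots. Its {\em weight} is
\[
x^{|p|}\ \text{ if $p$ is closed},\qquad
x^{|p|}\prod_{S\text{ a slot of }p}u_S\ \text{ if $p$ is open}.
\]
Let $F_\alpha$ be the sum of the weights of the orderly prefixes with signature
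$\alpha$.
\end{definition}

The red slots of a prefix have disjoint types. Therefore the factor $\prod u_S$,
which is left out of the weight of a closed prefix, is determined by its
signature.

\begin{definition}\label{def:stage}
A {\em stage} consists of
\begin{enumerate}
\item an orderly prefix $p'$ with slots $S_1,\dots,S_k$, and a label $\ell$ as
in Observation~\ref{obs:decomposition};
\item for some $0\le j\le k$, closed orderly prefixes $\tau_1,\dots,\tau_j$ with
the same types as $S_1,\dots,S_j$;
\item a shuffle $\sigma_j$ of the entries of $\tau_1,\dots,\tau_j$ which
satisfies (O).
\end{enumerate}
The slots $S_{j+1},\dots,S_k$ are {\em pending}. The weight of the stage is
\[
x^{|p'|+|\sigma_j|}\;u_{S_{j+1}}\cdots u_{S_k}.
\]
Its signature records the type of $p'$, the label $\ell$, the profile of the
word $w(p')\,\ell\,w(\sigma_j)$, the length $h$ of the longest red suffix of
$w(\sigma_j)$, and the set $P$ of types of the slots of $\tau_1,\dots,\tau_j$.
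Let $G_\beta$ be the sum of the weights of the stages with signature $\beta$.
\end{definition}

Since $h\le m$, there are finitely many signatures of either kind. All the
series $F_\alpha$ and $G_\beta$ belong to $\bbq[\uu][[x]]$.

\begin{lemma}\label{lem:shuffle}
Take a stage with $j<k$, and an orderly prefix $\tau$ with the same type as
$S_{j+1}$. Consider the shuffles of $\sigma_j$ with $\tau_{j+1}:=\tau$ that
satisfy {\rm (O)}. The number of them which yield a given profile of the whole
word, and a given length of the longest red suffix of the shuffle, depends only
on the signatures of the stage and of $\tau$.
\end{lemma}

\begin{proof}
If $P\ne\varnothing$, then every entry of $\tau$ precedes a red slot of an
earlier block. In this case (O) requires all the entries of $\tau$ to be red,
and whether they are is visible from the profile of $w(\tau)$.

The only other requirement is that an entry of $\tau$ may precede an entry of
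$\sigma_j$ only if both are red. Write
\[
w(p')\,\ell\,w(\sigma_j)=v\,y,\qquad w(\tau)=y'\,v',
\]
where $y$ has length $h$ and $y'$ is the longest red initial segment of
$w(\tau)$. The permitted shuffles are those giving the words $v\,y''\,v'$, with
$y''$ an arbitrary shuffle of $y$ and $y'$.

Each red letter occurs at most once. Consequently the subsequences of length at
most two determine the longest red initial and final segments of a word. So the
signatures determine $y$ and $y'$, whether $v'$ is empty, and the longest red
suffix of $v'$. They also determine the profiles of $v$ and $v'$: deleting a red
letter destroys the subsequences that contain it and leaves the others intact.
Finally, the profile of a concatenation is determined by the profiles of its
factors.
\end{proof}

\begin{lemma}\label{lem:system}
The series $F_\alpha$ and $G_\beta$ satisfy equations of the form
\begin{align}
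G_\beta&=\sum_{\alpha} c_{\beta,\alpha}\,F_\alpha
 +\sum_{\beta',\,\nu}\ \sum_{\substack{\alpha\ \mathrm{closed}\\
 \mathrm{of\ type}\ B_\nu}}
 c_{\beta,\beta',\alpha}\,(\Delta_\nu G_{\beta'})\,F_\alpha,\label{eq:G}\\
F_\alpha&=e_\alpha+x\sum_{\beta} e_{\alpha,\beta}\,\Delta_0G_\beta
 +x\sum_{\beta,\,\nu}\ \sum_{\substack{\alpha'\ \mathrm{open}\\
 \mathrm{of\ type}\ B_\nu}}
 e_{\alpha,\beta,\alpha'}\,(\Delta_\nu G_\beta)\,F_{\alpha'}.\label{eq:F}
\end{align}
The coefficients $c$ and $e$ are polynomials in $\uu$, and $e_\alpha$ is the sum
of the weights of the empty prefixes with signature $\alpha$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:first}, the series $\Delta_\nu G_\beta$ (for $\nu\ge 1$)
counts the stages of signature $\beta$ whose first pending slot has type
$B_\nu$, with the variable of that slot removed. The series $\Delta_0G_\beta$
counts those with no pending slot.

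A stage with $j=0$ is an orderly prefix $p'$ together with a label $\ell$. These
stages give the first sum in~\eqref{eq:G}; when $p'$ is closed, the coefficient
restores the variables of its slots. A stage with $j>0$ arises from a unique
stage with $j-1$ blocks, by adding a closed block in the first pending slot and
shuffling. By Lemma~\ref{lem:shuffle}, these stages give the second sum.

Now let $p$ be a nonempty orderly prefix, and let $j$ be maximal such that its
blocks $\tau_1,\dots,\tau_j$ are closed. This determines a stage. There are two
cases.

\begin{description}
\item[Case A] $j=k$.\\
Then $p$ consists of a stage with no pending slot and a set $A^+$. These
prefixes give the first sum in~\eqref{eq:F}.

\item[Case B] $j<k$.\\
Then $\tau_{j+1}$ has a slot which is not red. By (O), the blocks
$\tau_{j+2},\dots,\tau_k$ have no entries, so $S_{j+2},\dots,S_k$ remain slots
of $p$. Thus $p$ consists of a stage, an open block in its first pending slot, a
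shuffle as in Lemma~\ref{lem:shuffle}, and a set $A^+$. These prefixes give the
second sum in~\eqref{eq:F}.
\end{description}

In both cases the factor $x$ accounts for the largest entry. The permitted sets
$A^+$ depend only on $\ell$. When $p$ is open, the coefficient supplies the
variables of the slots recorded in $P$ and, if $A^+\ne\varnothing$, the variable
of the top slot.
\end{proof}

In these equations we take a coefficient to be zero unless the construction that
it describes actually occurs.

\begin{lemma}\label{lem:unique}
The system~\eqref{eq:G}--\eqref{eq:F} has only one solution in $\bbq[[x,\uu]]$.
\end{lemma}

\begin{proof}
The operators $\Delta_\nu$ act separately on the coefficient of each power of
$x$. Suppose that the coefficients of $x^0,\dots,x^{n-1}$ are known in all the
series. Then~\eqref{eq:F} determines the coefficient of $x^n$ in every
$F_\alpha$. In particular, the coefficient of $x^0$ is $e_\alpha$.

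The right side of~\eqref{eq:G} involves the coefficient of $x^n$ in $G_{\beta'}$
only through terms with $e_\alpha\ne0$. Such a term describes the addition of an
empty closed block. This block has one red slot, so the set $P$ of $\beta$ is
strictly larger than that of $\beta'$. Induction on $|P|$ therefore determines
the coefficient of $x^n$ in every $G_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
By Lemmas~\ref{lem:system} and~\ref{lem:unique} and Corollary~\ref{cor:nested},
all the series $F_\alpha$ are algebraic. Those that count prefixes without slots
depend on $x$ alone. By Proposition~\ref{prop:reduction}, $\Psi_r$ is a finite
sum of such series, taken over $0\le m\le 2r$. This proves the theorem for
$2413$ and $2431$, and hence for $1342$.
\end{proof}

\begin{example}
For $m=0$ there is one variable $u$, and (O) says that the blocks are read in
order. Let $F$ and $H$ count the closed and the open orderly prefixes of type
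$\{1\}$, and let $G$ count all the stages. Summing the equations gives
\[
G=1+F+H+F\,\Delta_1G,\qquad F=x\,\Delta_0G,
\]
\[
H=u+xu\,\Delta_0G+x(1+u)\,H\,\Delta_1G .
\]
Iteration yields $F=x+2x^2+6x^3+23x^4+103x^5+\cdots$, in agreement with
Fact~\ref{fact:avoiders}.
\end{example}

\section{Asymptotics}\label{sec:asymptotics}

We first bound $\psi_r(n)$ from above and from below, and deduce
Theorem~\ref{thm:asymptotics}. The last subsection deals with $1324$.
Labels are no longer used.

\subsection{The upper bound}

Let $q\in\{2413,2431\}$, and read a permutation step by step, as in
Subsection~\ref{sec:copies}. At a given time, say that a slot $S$ {\em waits
for} a slot $T$ if $T$ has priority over $S$ and, among the entries already
read, some entry $a$ between $S$ and $T$ precedes some entry $b$ above both.

\begin{obs}\label{obs:wait}
An entry is third in some copy of $q$ if and only if it is read in a slot which
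waits for another slot. If its slot waits for $t$ slots, then it is third in at
least $t$ copies.
\end{obs}

\begin{obs}\label{obs:update}
When an entry $z$ is read, the waiting relation changes as follows. The two
parts of its slot inherit the relations of that slot with the other slots, and
are unrelated to each other. In addition, of any two slots below $z$, one now
waits for the other, according to priority.
\end{obs}

\begin{definition}\label{def:stack}
A {\em stack} of {\em height} $h$ is a sequence $\kk=(k_1,\dots,k_h)$ of
positive integers. Given $i\in[h]$, put $s:=k_{i+1}+\dots+k_h$.
For $\varepsilon,\delta\in\{0,1\}$, the {\em move} $(i,\varepsilon,\delta)$
replaces $\kk$ by
\[
\begin{cases}
(k_1,\dots,k_{i-1},\,k_i,\ s+\varepsilon), & \text{if } \delta=1;\\
(k_1,\dots,k_{i-1},\ k_i-1+s+\varepsilon), & \text{if } \delta=0,
\end{cases}
\]
where a final zero is dropped. For $1\le g<k_i$ with $s+g\le r$, the {\em jump}
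$(i,g)$ replaces $\kk$ by
\[
(k_1,\dots,k_{i-1},\ k_i-g,\ \underbrace{1,\dots,1}_{s+g}).
\]
Let $N_j(n)$ be the number of sequences of $n$ moves and $j$ jumps which lead
from $(1)$ to the empty stack. We call such sequences {\em histories}.
\end{definition}

A stack defines a relation $W(\kk)$ on any $k_1+\dots+k_h$ slots. List the slots
in order of priority, and mark them with the symbols
\[
\begin{array}{ll}
L_1L_2\cdots L_h\;R_h^{k_h-1}\cdots R_2^{k_2-1}R_1^{k_1-1}
 & \text{for } q=2413,\\[4pt]
L_hR_h^{k_h-1}\cdots L_2R_2^{k_2-1}\,L_1R_1^{k_1-1}
 & \text{for } q=2431,
\end{array}
\]
where exponents denote repetition. The subscript is the {\em index} of a slot.
In $W(\kk)$, a slot marked $L_i$ waits for nothing, and a slot marked $R_i$
waits for all the earlier slots in the list that have index at least $i$.

\begin{lemma}\label{lem:move}
Make a step in the slot $L_i$. Let $\varepsilon=1$ if its lower part is a slot,
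and $\delta=1$ if its upper part is a slot; otherwise let them be $0$. The rule
of Observation~\ref{obs:update} turns $W(\kk)$ into $W(\kk')$, where $\kk'$
results from $\kk$ by the move $(i,\varepsilon,\delta)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the $s$ slots of index greater than $i$, together with
the lower part if it is a slot. In both lists, all the slots of $\Gamma$ are
below the new entry. Further slots below the new entry exist only for $q=2413$.
They are marked $R_{i'}$ with $i'\le i$, and they already wait for all the
earlier slots below the new entry. So the only new relations are those which
order $\Gamma$ totally.

No slot of $\Gamma$ waits for a slot outside $\Gamma$, and each slot marked
$R_{i'}$ with $i'\le i$ waits for all of $\Gamma$. If $\delta=1$, mark the upper
part by $L_i$ and give $\Gamma$ the index $i+1$. If $\delta=0$, then $\Gamma$
and the $k_i-1$ slots marked $R_i$ are totally ordered; give all of them the
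index $i$. In either case mark the first slot of the new group by $L$ and the
others by $R$. The result is the list and the relation of $\kk'$.
\end{proof}

\begin{lemma}\label{lem:histories}
For $n\ge 1$ we have $\psi_0(n)=N_0(n)$ and
$\psi_r(n)\le N_0(n)+\dots+N_r(n)$.
\end{lemma}

\begin{proof}
The equality follows from Observation~\ref{obs:wait} and Lemma~\ref{lem:move}:
a permutation avoids $q$ exactly when every step is made in a slot marked $L$.

Let $\pi$ have $r$ copies of $q$. While reading $\pi$ we maintain a stack $\kk$
such that $W(\kk)$ is contained in the actual waiting relation. If the next step
is in a slot marked $L$, we make the corresponding move. The containment is
preserved, since the rule of Observation~\ref{obs:update} is monotone.

Suppose that the next step is in a slot $S$ marked $R_i$, which comes after $g$
slots of index $i$. Then $1\le g<k_i$. The slot $S$ waits for at least $s+g$
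slots, so $s+g\le r$ by Observation~\ref{obs:wait}. Make the jump $(i,g)$.
Its effect on the relation is that $S$, and the $s+g$ slots for which it waited
in $W(\kk)$, now wait for nothing; the other slots wait for the same slots as
before. In particular the containment is preserved and $S$ is now marked $L$, so
we can make the corresponding move.

Each jump comes just before an entry which is third in a copy, so there are at
most $r$ jumps. The history determines all the steps, and hence $\pi$.
\end{proof}

\begin{lemma}\label{lem:jump}
For $j\ge 1$,
\[
N_j(n)\le r^2(n+2r)\,\max_{1\le e\le r}N_{j-1}(n+2e).
\]
\end{lemma}

\begin{proof}
Note that the move $(h,0,0)$ decreases the last term of a stack by $1$, and the
move $(h,1,1)$ appends a $1$. We use such moves to remove the first jump of a
history. Let this jump be $(i,g)$, applied to $(k_1,\dots,k_h)$.

A move raises the height by at most $1$. Hence there is a last time $t$, not
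later than the time just before the jump, at which the height is $i$. After time
$t$, and until the jump, the height exceeds $i$. Each move in this period
therefore has index at least $i$, and has $\delta=1$ if its index is $i$. Such
moves do not change the first $i$ terms, and their effect does not depend on the
values of these terms.

At time $t$ insert $g$ moves which decrease $k_i$ to $k_i-g\ge 1$. Replace the
jump by $s$ moves which remove the terms $k_{i+1},\dots,k_h$, followed by $s+g$
moves which append a $1$. These lead to the same stack as the jump did, so we
obtain a history with $j-1$ jumps and $n+2(s+g)$ moves.

The original history can be recovered from the new one, given $s$, $g$ and the
place where the second group of inserted moves begins. Indeed, the height after
that group is $i+s+g$, which gives $i$. The first group ends at the last time,
not later than the beginning of the second group, at which the height is $i$.
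There are at most $r^2$ pairs $(s,g)$ and at most $n+2r$ places.
\end{proof}

Combining Lemmas~\ref{lem:histories} and~\ref{lem:jump} with
Fact~\ref{fact:avoiders}, we obtain by induction on $j$ that
$N_j(n)=O(8^nn^{j-5/2})$. Hence:

\begin{corollary}\label{cor:upper}
For $q\in\{1342,2413\}$ and fixed $r$, we have $\psi_r(n)=O(8^nn^{r-5/2})$.
\end{corollary}

\subsection{The lower bound and the dominant singularity}

\begin{lemma}\label{lem:lower}
For $n\ge 5r$,
\[
\psi^{2413}_r(n)\ge\binom{n-3r}{r}\psi^{2413}_0(n-3r),
\qquad
\psi^{1342}_r(n)\ge\binom{n-4r}{r}\psi^{1342}_0(n-4r).
\]
\end{lemma}

\begin{proof}
Inflate $r$ entries of a $2413$-avoiding permutation by $2413$. The pattern
$2413$ has no interval of size $2$ or $3$. By Observation~\ref{obs:interval},
the $r$ new intervals are the only copies, and contracting them recovers the
permutation and the chosen entries.

Now choose $r$ entries of a $1342$-avoiding permutation. Working from left to
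right, insert after each of them a new entry, with value immediately below the
smallest entry on its left. A new entry is a left-to-right minimum, so it can
only be first in a copy of $1342$, and there it could be replaced by that
smallest entry. Hence the result still avoids $1342$.

Inflate the $r$ new entries by $1342$. No entry is both to the left of and below
one of the new intervals. A copy that meets such an interval must therefore have
its first entry in it. The only intervals of $1342$ containing its first entry
are that entry and the whole pattern. A copy with only its first entry in a new
interval would give a copy before the inflation. So the $r$ new intervals are
the only copies, and deleting them recovers the permutation and the chosen
entries.
\end{proof}

By Corollary~\ref{cor:upper}, Lemma~\ref{lem:lower} and
Fact~\ref{fact:avoiders},
\begin{equation}\label{eq:theta}
\psi_r(n)=\Theta(8^nn^{r-5/2})\qquad(q\in\{1342,2413\}).
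\end{equation}
In particular, the radius of convergence of $\Psi_r$ is $1/8$.

\begin{lemma}\label{lem:aperiodic}
For $q\in\{1342,2413\}$, the series $\Psi_r$ has no singularity of modulus $1/8$
other than $1/8$.
\end{lemma}

\begin{proof}
Call a maximal decreasing interval of a permutation a {\em run}. The runs
partition the entries. Neither pattern has a decreasing interval of size $2$, so
a copy contains at most one entry of each run, and this entry can be replaced by
any other entry of the run. Call a run {\em idle} if it meets no copy.

Contracting the idle runs to single entries changes neither the number of copies
nor the other runs, and merges no runs. Conversely, the resulting entries can be
inflated by arbitrary decreasing permutations. At most $4r$ entries lie outside
the idle runs. It follows that
\[
\Psi_r(x)=\sum_{i=0}^{4r}x^i\,E_i\Big(\frac{x}{1-x}\Big),
\]
where the power series $E_i(y)$ have nonnegative coefficients. Since $\Psi_r(x)$
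converges for $0<x<1/8$, each $E_i(y)$ converges for $|y|<1/7$. If $|x|=1/8$ and
$x\ne 1/8$, then $|x/(1-x)|<1/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
By Theorem~\ref{thm:algebraic}, Lemma~\ref{lem:aperiodic} and
Fact~\ref{fact:singularity}, we have $\psi_r(n)\sim C\,8^nn^\gamma$ with
$C\ne0$. Comparison with~\eqref{eq:theta} shows that $\gamma=r-5/2$ and $C>0$.
\end{proof}

\begin{corollary}
For $q\in\{1342,2413\}$ and every $r\ge 0$, the sequence $\psi_r^q(n)$ is
P-recursive, and its generating function is not rational.
\end{corollary}

\begin{proof}
The series is algebraic, and the exponent $r-5/2$ is not an integer.
\end{proof}

\subsection{The pattern 1324}

Throughout this subsection $q=1324$.

\begin{lemma}\label{lem:1324lower}
For $n>5r$ we have $\psi_r(n)\ge\binom{n-4r-1}{r}\psi_0(n-4r)$.
\end{lemma}

\begin{proof}
Take a $1324$-avoiding permutation of length $n-4r$, and choose $r$ of the
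places between consecutive entries. At each of them, in turn, insert an ascent
$yz$ as follows. If all the entries on the left are above all the entries on the
right, put both $y$ and $z$ between the two parts in value. Otherwise put $y$
immediately below the smallest entry on the left, and $z$ immediately above the
largest entry on the right.

No copy is created. In the first case this is because the result is a skew sum
of three $1324$-avoiding permutations. In the second case $y$ can only be first
in a copy and $z$ can only be last, and they could be replaced by the entries
next to them in value. Each $y$ is a left-to-right minimum and each $z$ is a
right-to-left maximum, and this remains true after the later insertions.

Inflate each $y$ to an ascent $ac$ and each $z$ to an ascent $bd$. Since $1324$
has no increasing interval of size $2$, there is still no copy. Now change each
factor $acbd$ into $abcd$. A copy in the result must contain one of the
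exchanged pairs $bc$, necessarily as its unique inversion. The only entry which
can be first in such a copy is $a$, and the only one which can be last is $d$.
So there are exactly $r$ copies, and deleting them recovers the permutation and
the chosen places.
\end{proof}

Call an inversion $(b,c)$ {\em framed} if there is a copy $(a,b,c,d)$. In this
case call $(a,d)$ a {\em frame} and $b$ a {\em top}. Let $M_{j,s}(n)$ be the
number of permutations of length $n$ with at most $j$ tops and at most $s$
framed inversions. Thus $M_{0,s}(n)=\psi_0(n)$ and $\psi_r(n)\le M_{r,r}(n)$.

\begin{lemma}\label{lem:1324upper}
For $j,s\ge 1$,
\[
M_{j,s}(n)\le \psi_0(n)+\sum_{t=1}^{s}t!\,(n+t)\,M_{j-1,\,s+2s^2}(n+t).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be counted by $M_{j,s}(n)$, and assume that it contains $1324$. Let
$b$ be its rightmost top, and let $(b,c_1),\dots,(b,c_t)$ be the framed
inversions which begin with $b$. Replace each $c_i$ by two new entries:
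\begin{itemize}
\item an entry $e_i$ with the value of $c_i$, where $e_1,\dots,e_t$ are placed
immediately to the left of $b$, in increasing order;
\item an entry $f_i$ in the position of $c_i$, where $f_1,\dots,f_t$ take values
immediately above $b$, increasing from left to right.
\end{itemize}
Call the result $\pi'$, and call its remaining entries {\em old}. The
permutation $\pi$ is determined by $\pi'$, the entry $b$, and the pattern of the
entries $c_i$. It suffices to show that $\pi'$ has at most $j-1$ tops and at
most $s+2s^2$ framed inversions.

For each $i$ choose a frame $(a_i,d_i)$ of $(b,c_i)$ in $\pi$, consisting of a
left-to-right minimum and a right-to-left maximum. These two entries are old.
Both $e_i$ and $f_i$ are above and to the right of $a_i$, and below and to the
left of $d_i$. Hence every framed inversion of $\pi'$ has a frame $(a,d)$
consisting of old entries. In particular, a framed inversion of two old entries
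was framed in $\pi$, and so its top is not $b$.

The new entries, together with $b$, form an increasing sequence. It remains to
consider a framed inversion made of a new entry and an old entry $v\ne b$, with
an old frame $(a,d)$. In each case we exhibit a copy in $\pi$.

\begin{description}
\item[Case A] The inversion is $(v,e_i)$.\\
If $v<b$ then $(a,v,c_i,d_i)$ is a copy. If $v>b$ then $(a,v,b,d)$ is a copy.

\item[Case B] The inversion is $(v,f_i)$.\\
If $v$ precedes $b$ then $(a,v,b,d)$ is a copy. Otherwise $(a_i,v,c_i,d)$ is a
copy.

\item[Case C] The inversion is $(e_i,v)$.\\
If $v$ precedes $c_i$ then $(a,b,v,d_i)$ is a copy. Otherwise $(a,c_i,v,d)$ is a
copy.

\item[Case D] The inversion is $(f_i,v)$.\\
If $v>c_i$ then $(a_i,b,v,d)$ is a copy. If $v<c_i$ then $(a,c_i,v,d)$ is a
copy.
\end{description}

Cases C and D cannot occur. Indeed, $(b,v)$ is not framed in $\pi$ because $v$
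is old, and $c_i$ is not a top of $\pi$ by the choice of $b$. In Cases A and B,
the entry $v$ is a top of $\pi$. Thus every top of $\pi'$ is a top of $\pi$
other than $b$. Since $\pi$ has at most $s$ tops, at most $2ts\le 2s^2$ framed
inversions of $\pi'$ involve a new entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1324}]
The lower bound follows from Lemma~\ref{lem:1324lower} and
Fact~\ref{fact:ratio}. By Lemma~\ref{lem:1324upper}, Fact~\ref{fact:ratio} and
induction on $j$, we have $M_{j,s}(n)=O(n^j\psi_0(n))$ for all fixed $j$ and
$s$. Taking $j=s=r$ gives the upper bound.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{Explicit formulas}

The system~\eqref{eq:G}--\eqref{eq:F} is large even for $r=1$, and our appeal to
Theorem~\ref{thm:popescu} does not produce minimal polynomials. All the series
$\Psi_r^{132}$ are rational functions of $x$ and
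$\sqrt{1-4x}$~\cite{Bona132, MV}, and one may ask whether something similar
happens here.

\begin{problem}
For $q\in\{1342,2413\}$, does $\Psi_r^q$ belong to $\bbq(x,\sqrt{1-8x})$ for
every $r$?
\end{problem}

\subsection{The constants}

In the constructions of Lemmas~\ref{lem:lower} and~\ref{lem:1324lower}, each
copy is created by a local change, independently of the other copies. If copies
in a typical permutation behave in the same way, then the constants should have
a Poisson form. We have not proved this.

\begin{problem}
For $q\in\{1342,2413,1324\}$, is there a number $\lambda_q>0$ such that
\[
\lim_{n\to\infty}\frac{\psi_r^q(n)}{n^r\,\psi_0^q(n)}=\frac{\lambda_q^r}{r!}
\]
for every $r\ge 0$?
\end{problem}

For the first two patterns the limit exists by Theorem~\ref{thm:asymptotics},
and only its value is in question. For $1324$ its existence remains open.

\end{document}
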